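\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$ \vspace{\baselineskip}}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{conj}[teo]{Conjecture}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\E{\mathsf{E}}

\begin{document}

\begin{center}
{\huge A product bound for\\[4pt] multicolour sunflowers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}

\begin{abstract}
Mubayi and Wang conjectured that if $k$ families of sets contain no multicolour sunflower, then the product of their densities is at most $1/8+o(1)$. We prove this for every $k$ when each family is increasing or decreasing. For arbitrary families we fall short of the conjecture, but we replace the known constant $(1-1/k)^k$ by $1/(2e)$.
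\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and consider families $\A_1,\ldots,\A_k$ of subsets of $[n]$, where $k\geq 3$. The density of a family is its measure for the uniform probability on $2^{[n]}$. A family is increasing if it is closed under taking supersets, and decreasing if it is closed under taking subsets.

\begin{df}\label{d1}
A multicolour sunflower is a choice of sets $K\cup P_i\in\A_i$, $i\leq k$, where $K,P_1,\ldots,P_k$ are pairwise disjoint and every $P_i$ is nonempty. We call $K$ the kernel and the $P_i$ the petals.
\end{df}

Let $\A_1=\A_2$ consist of the sets containing $1$, let $\A_3$ consist of the sets avoiding $1$, and let the other families be all of $2^{[n]}$. There is no multicolour sunflower, and the product of the densities is $1/8$. Mubayi and Wang \cite{mw} proposed that this example is asymptotically optimal.

\begin{conj}\label{conj}
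Fix $k\geq3$. If $\A_1,\ldots,\A_k$ contain no multicolour sunflower, the product of their densities is at most $1/8+o(1)$ as $n\to\infty$.
\end{conj}

The case $k=3$ is proved in \cite{mw}. It is also shown there that the sum of the densities is at most $k-1+o(1)$, which bounds the product by $(1-1/k)^k+o(1)$. We know of no better published bound for general $k$. This constant increases to $1/e=0.367\ldots$ as $k$ grows.

Sunflowers inside a single family are now much better understood. Buci\'c, He and Lee \cite{bhl} proved the Erd\H{o}s--Szemer\'edi conjecture, Costa and Della Fiore \cite{cd} improved their bound, and a proof of the Erd\H{o}s--Rado conjecture is given in \cite{oai}. These theorems do not apply directly here, since the families $\A_i$ need not have any common member.

\begin{teo}\label{main}
Let $n\geq k\geq3$ and $\varepsilon=3k^{5/4}n^{-1/4}$. Suppose that $\A_1,\ldots,\A_k$ contain no multicolour sunflower.

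\noindent{\rm (a)} The product of their densities is at most $1/(2e)+\varepsilon$.

\noindent{\rm (b)} If each family is increasing or decreasing, or if all but one of the families are increasing, the product is at most $1/8+\varepsilon$.
\end{teo}

The example above shows that the constant in (b) is optimal. Since $1/(2e)=0.183\ldots$, part (a) misses Conjecture \ref{conj} by a factor $4/e$, and {\bf we do not prove the conjecture in full}.

\section{Kernels}

It is convenient to allow empty petals. We say that the families $\A_i$ are {\it blocked} if no choice as in Definition \ref{d1} exists even when some or all of the $P_i$ may be empty. Lemma \ref{transfer} will show that this stronger hypothesis costs only the error term $\varepsilon$.

In this section the families are nonempty and $\mu$ is a product probability on $2^{[n]}$ of full support. A kernel must be contained in a member of each family, so we set
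$$\D_i=\{K\,;\ K\subset A\text{ for some }A\in\A_i\},\qquad \D=\bigcap_{i\leq k}\D_i,\qquad \rho_i=\frac{\mu(\A_i)}{\mu(\D_i)}.$$
Since $\emptyset\in\D$, we may define
\begin{equation}\label{defd}
d=\min_{K\in\D}\,|\{i\leq k\,;\ K\notin\A_i\}|.
\end{equation}
For blocked families we have $d\geq2$. Indeed, suppose that $K\in\D$ belongs to every family except possibly $\A_j$. Choose $A\in\A_j$ containing $K$. Taking $P_j=A\setminus K$ and all other petals empty shows that the families are not blocked.

Thus a large $\D$ forces the families to omit many sets, while a small $\D$ forces the $\D_i$ to be small. The following inequality combines these two effects.

\begin{teo}\label{th}
If $\A_1,\ldots,\A_k$ are blocked, then
\begin{equation}\label{key}
\prod_{i\leq k}\mu(\A_i)\leq\frac1{de}\prod_{i\leq k}\rho_i e^{1-\rho_i}\leq\frac1{2e}.
\end{equation}
\end{teo}

\begin{cor}\label{mono}
Let $\mu$ be uniform and let the families be blocked. If each of them is increasing or decreasing, or if all but one are increasing, then $\prod_i\mu(\A_i)\leq1/8$.
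\end{cor}

\noindent{\bf Proof.} Assume first that each family is increasing or decreasing. Every factor $\rho_ie^{1-\rho_i}$ is at most $1$, so if $d\geq3$ then \eqref{key} gives the bound $1/(3e)<1/8$.

If $d=2$, we may assume that some $K\in\D$ belongs to all the families except $\A_1$ and $\A_2$. A decreasing family $\A_i$ equals $\D_i$ and hence contains $K$. So $\A_1$ and $\A_2$ are increasing, and $\rho_i=\mu(\A_i)$ for $i=1,2$. There is no $X\in\A_1$ with $X^c\in\A_2$, for otherwise we could take the kernel $K$, the petals $P_1=X\setminus K$ and $P_2=X^c\setminus K$, and all other petals empty. Complementation preserves $\mu$, so $s=\rho_1+\rho_2\leq1$. Since $s^2e^{-s}$ increases on $[0,1]$, \eqref{key} yields
$$\prod_i\mu(\A_i)\leq\frac1{2e}\,\rho_1\rho_2\,e^{2-s}\leq\frac{s^2e^{1-s}}{8}\leq\frac18.$$

Assume now that $\A_1$ is arbitrary and the other families are increasing. By the first case it suffices to check that $\D_1,\A_2,\ldots,\A_k$ are blocked. If they admitted a kernel $K$ with petals $P_i$, we could choose $A\in\A_1$ containing $K$. The kernel $A$ with the petals $\emptyset,P_2\setminus A,\ldots,P_k\setminus A$ would then show that the original families are not blocked. \qed

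The constant $1/(2e)$ in \eqref{key} is the best one valid for all $k$ and all product measures. To see this, let $\mu$ include each element with probability $p=2^{-1/n}$ and take $k=2n+1$. The first family consists of all sets other than $[n]$. For each $j\leq n$ we add two copies of
$$\{A\,;\ [j-1]\subset A\Rightarrow j\in A\},$$
where $[0]=\emptyset$. A kernel cannot be $[n]$, so it has a least missing element $j$. The two corresponding petals would both contain $j$, and therefore these families are blocked. The product of their measures is
$$\frac12\prod_{j\leq n}\bigl(1-p^{j-1}(1-p)\bigr)^2.$$
The numbers $p^{j-1}(1-p)$ have sum $1/2$ and their maximum tends to $0$, so this product tends to $1/(2e)$. Any further progress on Conjecture \ref{conj} must therefore use a property of the uniform measure that fails for some other product measures.

\section{Proofs}

We use two classical facts. The Harris--Kleitman inequality \cite{h,kl} states that decreasing families $\D_i$ satisfy $\mu(\bigcap_i\D_i)\geq\prod_i\mu(\D_i)$ for every product probability $\mu$. Sperner's theorem \cite{s} states that an antichain of subsets of a $t$-element set has at most $\binom{t}{\lfloor t/2\rfloor}$ members, so that its density is at most $t^{-1/2}$.

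\medskip

\noindent{\bf Proof of Theorem \ref{th}.} Put $\delta=\mu(\D)$. Since $\mu(\D_i)\leq1$, we get from \eqref{defd} that
\begin{equation}\label{count}
\sum_i(1-\rho_i)\geq\sum_i\mu(\D_i\setminus\A_i)\geq\sum_i\mu(\D\setminus\A_i)\geq d\delta.
\end{equation}
The families $\D_i$ are decreasing, so $\prod_i\mu(\D_i)\leq\delta$. Together with \eqref{count} this gives
$$\prod_i\mu(\A_i)\leq\delta\prod_i\rho_i\leq\delta e^{-d\delta}\prod_i\rho_ie^{1-\rho_i}.$$
The first inequality of \eqref{key} follows from $\delta e^{-d\delta}\leq1/(de)$. The second follows from $d\geq2$ and $xe^{1-x}\leq1$. \qed

From now on $\mu$ denotes the uniform measure on the relevant cube. It remains to deal with empty petals.

\begin{lem}\label{transfer}
Let $n\geq k$ and suppose that $\A_1,\ldots,\A_k\subset2^{[n]}$ contain no multicolour sunflower. Then there are blocked families $\A'_1,\ldots,\A'_k$ on a common subset of $[n]$ such that
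$$\sum_i\bigl(\mu(\A_i)-\mu(\A'_i)\bigr)_+\leq3k^{5/4}n^{-1/4}.$$
Moreover, $\A'_i$ is increasing if $\A_i$ is, and decreasing if $\A_i$ is.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.} For numbers $a_i,b_i\in[0,1]$, changing one factor at a time shows that
$$\prod_ia_i\leq\prod_ib_i+\sum_i(a_i-b_i)_+.$$
Hence the families of Lemma \ref{transfer} satisfy $\prod_i\mu(\A_i)\leq\prod_i\mu(\A'_i)+\varepsilon$. If some $\A'_i$ is empty we are done. Otherwise Theorem \ref{th} gives (a) and Corollary \ref{mono} gives (b). \qed

\noindent{\bf Proof of Lemma \ref{transfer}.} We reserve some coordinates on which the densities hardly depend, and use them to enlarge the petals. Let $t=\lfloor\sqrt{n/k}\rfloor\geq1$ and let $X$ be a uniform random subset of $[n]$. For $Y\subset[n]$ set
$$g_{i,Y}=\E({\sf 1}_{\A_i}(X)\mid X\cap Y)-\mu(\A_i).$$
This is the orthogonal projection of ${\sf 1}_{\A_i}-\mu(\A_i)$ on the space of mean zero functions of $X\cap Y$. These spaces are orthogonal for disjoint sets $Y$, and an indicator has variance at most $1/4$. Since $[n]$ contains $t$ disjoint sets of size $kt$, one such set $Y$ satisfies $\sum_i\E g_{i,Y}^2\leq k/(4t)$. By the Cauchy--Schwarz inequality,
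\begin{equation}\label{slice}
\E\sum_i|g_{i,Y}|\leq\frac{k}{2\sqrt t}.
\end{equation}

Split $Y$ into sets $Y_1,\ldots,Y_k$ of size $t$. Let $\M_i$ consist of the $A\in\A_i$ for which there is no nonempty $Q\subset Y_i\setminus A$ with $A\cup Q\in\A_i$. Once the coordinates outside $Y_i$ are fixed, $\M_i$ is an antichain. Sperner's theorem therefore gives
\begin{equation}\label{anti}
\mu(\M_i)\leq t^{-1/2}.
\end{equation}
For $y\subset Y$ define
$$\A_i^y=\{Z\subset[n]\setminus Y\,;\ Z\cup y\cup Q\in\A_i\text{ for some nonempty }Q\subset Y_i\setminus y\}.$$
This family is increasing if $\A_i$ is, and decreasing if $\A_i$ is. It contains every $Z$ with $Z\cup y\in\A_i\setminus\M_i$, so that
$$\bigl(\mu(\A_i)-\mu(\A_i^y)\bigr)_+\leq|g_{i,Y}(y)|+\mu(\M_i\mid X\cap Y=y).$$
We sum over $i$ and average over $y$. By \eqref{slice}, \eqref{anti} and $t\geq\frac12\sqrt{n/k}$, there is a $y$ for which
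$$\sum_i\bigl(\mu(\A_i)-\mu(\A_i^y)\bigr)_+\leq\frac{3k}{2\sqrt t}\leq3k^{5/4}n^{-1/4}.$$
Take $\A'_i=\A_i^y$. Suppose that these families are not blocked, so that $K\cup P_i\in\A'_i$ for some pairwise disjoint sets $K,P_1,\ldots,P_k$. For each $i$ choose a nonempty $Q_i\subset Y_i\setminus y$ with $K\cup P_i\cup y\cup Q_i\in\A_i$. These sets form a multicolour sunflower with kernel $K\cup y$ and nonempty petals $P_i\cup Q_i$, a contradiction. \qed

\end{document}
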